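# Sharp weak rates for fully discrete finite element approximations of the stochastic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács, Larsson and Lindgren proved that a rational time-stepping scheme of order $p$ for the linear stochastic wave equation, with noise of regularity $\beta$, has weak order at least $\min(2\beta\frac{p}{p+1},1)$. We show that, for sufficiently regular initial data, the exact order is $\min(2\beta\frac{q}{q+1},1)$, where $q\in[p,\infty]$ is the dissipation order of the scheme. Energy-conserving schemes therefore have order $\min(2\beta,1)$. We also determine the exact spatial order, and show that the spatial loss disappears for white and Whittle–Matérn noise. For the semilinear equation on an interval with space-time white noise, Crank–Nicolson with linear elements has weak order $1-\varepsilon$ in space and time. The best previous order was $2/3-\varepsilon$.

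## 1. Introduction

### 1.1 Setting

Let $\mathcal O\subset\mathbb R^d$ be a bounded convex polytope, $H=L^2(\mathcal O)$, and $\Lambda$ the positive Dirichlet Laplacian. Put $\Omega=\Lambda^{1/2}$, with orthonormal eigenfunctions $\Omega\phi_j=\omega_j\phi_j$. The space $\dot H^s$ has norm $\|v\|_s=\|\Omega^sv\|$, and $\mathcal H^s=\dot H^s\times\dot H^{s-1}$. We consider
$$d\dot u+\Lambda u\,dt=F(u)\,dt+dW,\qquad (u(0),\dot u(0))=X_0,$$
where $W$ is a Wiener process with bounded covariance $Q\ge0$, independent of $X_0$.

Let $V_h\subset\dot H^1$ consist of continuous piecewise polynomials of degree $r-1$, with $r\in\{2,3\}$. Denote the $L^2$ projection, Ritz projection and discrete Laplacian by $P_h$, $R_h$ and $\Lambda_h$. We assume
$$\|v-R_hv\|_1\lesssim h^{r-1}\|v\|_r.\tag{1}$$
On shape-regular meshes this holds for $r=2$, and for $r=3$ whenever $\dot H^3\subset H^3$.

Let $R$ be a real rational function with $|R(iy)|\le1$ for real $y$, approximating $e^{-z}$ to exact order $p\ge1$. Put $k=T/N$, $t_n=nk$ and $A_h=\begin{pmatrix}0&-I\\ \Lambda_h&0\end{pmatrix}$. The scheme is
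$$X^n=R(kA_h)\left[X^{n-1}+\binom{0}{P_h\big(kF(U^{n-1})+W(t_n)-W(t_{n-1})\big)}\right],\qquad X^0=P_hX_0,\tag{2}$$
where $U^n$ is the first component of $X^n$. For $g\in C^2(H)$ with $g',g''$ bounded, set
$$\operatorname{err}(g)=|\mathbb Eg(U^N)-\mathbb Eg(u(T))|.$$

The parameters $h,k\in(0,1]$ are unrelated. Implicit constants are independent of $h$ and $k$, and depend on $T$ only through an upper bound.

### 1.2 Previous results

For $F=0$, Kovács, Larsson and Lindgren [1] proved that, if $\|\Lambda^{\beta-1/2}Q\Lambda^{-1/2}\|_{\rm tr}<\infty$ and $\mathbb E\|X_0\|_{\mathcal H^{2\beta}}<\infty$, then
$$\operatorname{err}(g)\lesssim h^{\min(2\beta\frac r{r+1},\,r)}+k^{\min(2\beta\frac p{p+1},\,1)}.\tag{3}$$
For small $\beta$ this is twice their strong rate.

Kovács, Lindner and Schilling [2] obtained the same exponents for Lévy noise. They use a Hilbert–Schmidt condition on $Q$, with an additional condition on $g$ or on the jump measure. Kovács, Lang and Petersson extended the rate "twice the strong rate" to semilinear equations [3], and studied covariance errors in trace norm [4]. For white noise in one dimension, Crank–Nicolson and linear elements, [1] and [3] give order $2/3-\varepsilon$. To my knowledge these are the best published weak rates for (2).

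Weak order $1-\varepsilon$ for white noise is known for exponential integrators [5, 6] and spectral Galerkin methods [7], which propagate each retained mode exactly. For the deterministic equation, Cao, Dörich, Hochbruck and Li [8] recently obtained the factor $4/5$ for quadratic elements, in place of $r/(r+1)=3/4$.

### 1.3 New results

The function $1-|R(iy)|^2$ is rational, even and nonnegative. If it vanishes identically, put $q=\infty$. This is the case for Crank–Nicolson and all Gauss methods. Otherwise it is asymptotic to $c|y|^{q+1}$ at $0$, with $c>0$ and $q\ge p$ odd. Define
$$\alpha=\frac q{q+1}\quad(\alpha=1\text{ if }q=\infty),\qquad \sigma=\frac{2r-2}{2r-1}.$$
Call $R$ *nonresonant* if $\inf_{|y|\ge y_0}|R(iy)-1|>0$ for every $y_0>0$. Crank–Nicolson and backward Euler are nonresonant.

For $F=0$, let $\mathcal C$ and $\tilde{\mathcal C}$ be the covariances of $u(T)$ and $U^N$ when $X_0=0$. Let $d_n$ be the error $U^n-u(t_n)$ in the noiseless linear problem. We will see that, for $F=0$,
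$$\operatorname{err}(g)\le\|g'\|_\infty\,\mathbb E\|d_N\|+\tfrac12\|g''\|_\infty\|\tilde{\mathcal C}-\mathcal C\|_{\rm tr}.\tag{4}$$

**Theorem 1 (general noise).** Let $F=0$ and $\beta>0$. Assume one of the following:

- (a) $K:=\|\Lambda^{\beta-1/2}Q\Lambda^{-1/2}\|_{\rm tr}<\infty$;
- (b) $K:=\|\Lambda^{(\beta-1)/2}Q^{1/2}\|_{\rm HS}^2<\infty$, $\beta\le1$, and $R$ is nonresonant.

Then, with a constant independent of $Q$,
$$\|\tilde{\mathcal C}-\mathcal C\|_{\rm tr}\lesssim K\big(h^{\min(2\sigma\beta,\,r)}+k^{\min(2\alpha\beta,\,1)}\big).$$
If $\mathbb E\|X_0\|_{\mathcal H^{3\beta}}<\infty$, then $\operatorname{err}(g)$ has the same rate.

Condition (a) is that of [1]. The condition on $Q$ in (b) is the weaker one used there for strong convergence.

**Theorem 2 (white and Whittle–Matérn noise).** Let $F=0$ and $Q=\Lambda^{-s}$, with $0\le s\le1$ and $\kappa:=2+2s-d\in(0,2)$. Then, for every $R$,
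$$\|\tilde{\mathcal C}-\mathcal C\|_{\rm tr}\lesssim h^{\kappa}+k^{\min(\alpha\kappa,\,1)}.$$
If $\mathbb E\|X_0\|_{\mathcal H^{3\kappa/2}}<\infty$, then $\operatorname{err}(g)$ has the same rate.

For this noise, (3) applies only with $2\beta<\kappa$. For white noise in one dimension and Crank–Nicolson, Theorem 2 gives $O(h+k)$.

**Theorem 3 (semilinear equation).** Let $\mathcal O=(0,1)$, $Q=I$, and let $X_0\in\mathcal H^{3/2}$ be deterministic. Let $F\in C^3(\mathbb R)$ act pointwise, with $F',F'',F'''$ bounded. Then, for every $R$ and $\varepsilon\in(0,1)$,
$$\operatorname{err}(g)\lesssim(\|g'\|_\infty+\|g''\|_\infty)\,(h+k^\alpha)^{1-\varepsilon}.$$

**Theorem 4 (sharpness).** Let $\mathcal O=(0,1)$, $T=1/2$, $F=0$ and $X_0=0$. Fix $R$, $r$ and $\beta$. Consider a bound $\operatorname{err}(g)\lesssim h^a+k^b$, with $a,b>0$, valid on every quasi-uniform family of meshes and uniformly for $\|g'\|_\infty+\|g''\|_\infty\le1$.

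1. If it holds uniformly for all rank-one $Q$ with $K\le1$, for either definition of $K$, then $a\le\min(2\sigma\beta,r)$ and $b\le\min(2\alpha\beta,1)$.
2. If it holds for $Q=I$, then $a\le1$ and $b\le\alpha$.

The additional regularity of $X_0$ in Theorem 1 is used only for the deterministic term $d_N$. For $X_0$ as in [1], estimate (4) and Theorem 1 contain (3). When $q=p$, or when $r=2$, the corresponding exponent in (3) is unchanged for general noise, and Theorem 4 shows that it is optimal.

The gain comes from the following observation. The covariance depends on frequencies through $\varphi(\omega\pm\omega')$, where $\varphi(x)=\int_0^Te^{itx}dt$. Since $x\varphi'(x)$ is bounded, only the *relative* error in $\omega\pm\omega'$ matters. This is much smaller than the accumulated phase error that governs (3).

## 2. Preliminaries

Interpolation and duality applied to (1) give
$$\|v-R_hv\|_{1-a}\lesssim h^{a+b}\|v\|_{1+b},\qquad 0\le a,b\le r-1.\tag{5}$$
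Put $\Omega_h=\Lambda_h^{1/2}$, $G=\Lambda^{-1}$ and $G_h=\Lambda_h^{-1}P_h=R_hG$. Then $\|\Omega_h\chi\|=\|\chi\|_1$ on $V_h$, $0\le G_h\le G$, and $\|G-G_h\|\lesssim h^2$. With $G_h^0=P_h$, the Löwner–Heinz inequality gives
$$G_h^a\le G^a,\qquad\text{that is,}\qquad\|\Omega_h^{-a}P_hf\|\le\|f\|_{-a},\qquad 0\le a\le1.\tag{6}$$

Write $\rho(y)=R(-iy)$. For small real $y$ we have $\rho(y)=|\rho(y)|e^{i\theta(y)}$, where
$$\theta(y)=\tfrac1{2i}\big(\log\rho(y)-\log\rho(-y)\big)=y+O(y^3)$$
is odd and holomorphic near $0$. In particular, $p\ge\min(q,2)$.

Define the self-adjoint operators
$$S(t)=\Omega^{-1}\sin t\Omega,\qquad S_h(t)=\Omega_h^{-1}\sin(t\Omega_h)P_h,\qquad \tilde S(t)=\Omega_h^{-1}\big(\operatorname{Im}\rho^{\lceil t/k\rceil}\big)(k\Omega_h)P_h.$$
Each is a contraction from $\dot H^{-1}$ to $H$, and from $H$ to $\dot H^1$. The noise terms in $u(t)$ and $U^n$ are
$$Z(t)=\int_0^tS(t-t')\,dW(t'),\qquad \tilde Z(t_n)=\int_0^{t_n}\tilde S(t_n-t')\,dW(t').$$
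Thus $\mathcal C=\int_0^TSQS\,dt$ and $\tilde{\mathcal C}=\int_0^T\tilde SQ\tilde S\,dt$. Put also $\mathcal C_h=\int_0^TS_hQS_h\,dt$. As in [1], we use that for self-adjoint $A,B$,
$$AQA-BQB\ \text{ is the symmetric part of }\ (A-B)Q(A+B).\tag{7}$$

We quote the deterministic estimate of Baker and Bramble [9], in the form given in [1, §4.3]. For $\nu\ge0$ and $t,t_n\le T$,
$$\|d_n\|\lesssim\epsilon_\nu\|X_0\|_{\mathcal H^\nu},\qquad\|(\tilde S(t)-S(t))f\|\lesssim\epsilon_\nu\|f\|_{\nu-1},\tag{8}$$
where $\epsilon_\nu=h^{\min(\nu r/(r+1),r)}+k^{\min(\nu p/(p+1),1)}$.

To prove (4), take independent centred Gaussians $Z_0,Z_1$ with covariances $\mathcal C,\tilde{\mathcal C}$, and put $Z_\lambda=\sqrt{1-\lambda}\,Z_0+\sqrt\lambda\,Z_1$. Gaussian integration by parts gives
$$\tfrac d{d\lambda}\mathbb Eg(x+Z_\lambda)=\tfrac12\mathbb E\operatorname{Tr}\big(g''(x+Z_\lambda)(\tilde{\mathcal C}-\mathcal C)\big).$$
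Conditioning on $X_0$ yields (4). Since $r/(r+1)\ge2/3$ and $p/(p+1)\ge2\alpha/3$, the weak error statements in Theorems 1 and 2 follow from (4), (8) and the covariance bounds.

## 3. Time discretization

### 3.1 Schur multiplier bounds

We use elementary facts about Schur multipliers; see [10] for background. For a function $m$ on $I\times J$, let $[m]_{I\times J}$ be the least constant such that
$$\big\|\big(m(x_i,y_j)\Gamma_{ij}\big)\big\|_{\rm tr}\le[m]_{I\times J}\|\Gamma\|_{\rm tr}$$
for all finite matrices $\Gamma$ and all points $x_i\in I$, $y_j\in J$. This is a submultiplicative norm, and $[a(x)b(y)]\le\sup|a|\sup|b|$. Taylor expansion in $y$ and Cauchy's estimates give:

**(H)** If every $m(x,\cdot)$, $x\in I$, extends holomorphically to $|y|<2L$ with modulus at most $B$, then $[m]_{I\times[-L,L]}\le2B$.

For real $\omega,\omega'$, define
$$M(\omega,\omega')=k\sum_{n=1}^N\rho(k\omega)^n\rho(-k\omega')^n-\varphi(\omega-\omega').$$
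Clearly $[M]_{\mathbb R\times\mathbb R}\le2T$. Put
$$b(L)=\min(1,\,k+k^2L^2+k^qL^{q+1}),\qquad w(\omega)=\min\big(1,\,k\max(1,|\omega|)^{1/\alpha}\big),$$
omitting the term $k^qL^{q+1}$ when $q=\infty$. We have $w\ge k$ and $w(2\omega)\le4w(\omega)$. Since $k^qL^{q+1}=(kL^{1/\alpha})^q$, also $b(L)\lesssim w(L)$ for $L\ge1$.

**Lemma 5.** There is $\delta_0\in(0,1]$ such that the following hold.

(i) For all $L\ge1$, $\ [M]_{[-L,L]^2}\lesssim b(L)$.

(ii) If $R$ is nonresonant and $1\le L\le\delta_0/k$, then
$$[w(\omega)^{-1/2}M]_{\{|\omega|\ge4L\}\times[-L,L]}\lesssim\sqrt k.$$

*Proof.* (i) We may assume $kL\le\delta_0$, since otherwise $b(L)\gtrsim1$. For $|\omega|\le L$ and $n\le N$,
$$1-|\rho(k\omega)|^n\lesssim k^qL^{q+1}.$$
At this cost we may replace $\rho$ by $e^{i\theta}$. Put
$$\omega_\lambda=(1-\lambda)\omega+\lambda\theta(k\omega)/k,\qquad x_\lambda=\omega_\lambda-\omega_\lambda',\qquad 0\le\lambda\le1.$$
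Summing the geometric series, the kernel becomes
$$k(e^{iTx_1}-1)\psi(kx_1)+\varphi(x_1)-\varphi(x_0),\qquad \psi(\zeta)=\frac{e^{i\zeta}}{e^{i\zeta}-1}-\frac1{i\zeta}.$$
The function $\psi$ is holomorphic near $0$, and $[e^{itx_\lambda}]\le1$. By (H), the first term has norm $O(k)$.

Next, $x_\lambda=(1+\lambda\gamma)(\omega-\omega')$, where
$$\gamma(\omega,\omega')=\int_0^1\big[\theta'\big(k\omega'+tk(\omega-\omega')\big)-1\big]\,dt.$$
For $|\omega|\le L$ and complex $|\omega'|<2L$, we have $|\gamma|\le Ck^2L^2\le1/2$ if $\delta_0$ is small. The identity $x\varphi'(x)=Te^{iTx}-\varphi(x)$ gives
$$\partial_\lambda\varphi(x_\lambda)=\frac{\gamma}{1+\lambda\gamma}\,\big(Te^{iTx_\lambda}-\varphi(x_\lambda)\big).$$
The first factor has norm $O(k^2L^2)$ by (H), and the second has norm at most $2T$. Integration in $\lambda$ proves (i).

(ii) Put $y=k\omega$, $y'=k\omega'$, $x=\omega-\omega'$ and $z=\rho(y)\rho(-y')$. Then
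$$M=k(z^N-1)J+\frac{z^N-e^{iTx}}{ix},\qquad J=\frac z{z-1}-\frac1{i(y-y')}.$$
We claim that $J$ is bounded for $|\omega|\ge4L$ and complex $|\omega'|<2L$. In this region $|y'|<|y|/2$. If $|y|\le y_0$ with $y_0$ small, the claim follows from $z=1+i(y-y')+O(y^2)$. If $|y|\ge y_0$, nonresonance and $|y'|<2\delta_0$ give $|z-1|\gtrsim1$ for small $\delta_0$.

By (H), $[J]\lesssim1$. As $w\ge k$, the first term of $M$ contributes $O(\sqrt k)$.

For the second term, (H) gives $[\omega/x]\le4$. With $p_0=\min(q,2)$, telescoping gives
$$|\rho(k\omega)^N-e^{iT\omega}|\lesssim a(\omega):=\min(1,k^{p_0}|\omega|^{p_0+1}).$$
Now write
$$z^N-e^{iTx}=\big(\rho(y)^N-e^{iT\omega}\big)\rho(-y')^N+e^{iT\omega}\big(\rho(-y')^N-e^{-iT\omega'}\big).$$
Since $a(\omega')\le a(L)\le a(\omega)$, the second term contributes at most
$$C\sup_{|\omega|\ge1}\frac{a(\omega)}{|\omega|\sqrt{w(\omega)}}.$$
Finally $1/p_0\le1/(2\alpha)\le1$, so for $|\omega|\ge1$,
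$$\frac{a(\omega)}{|\omega|}\le\min\big(|\omega|^{-1},k|\omega|^{1/(2\alpha)}\big)\le\min\big(\sqrt k,k|\omega|^{1/(2\alpha)}\big)=\sqrt{k\,w(\omega)}.\qquad\square$$

### 3.2 The covariance error

Put $\Gamma=\Omega_h^{-1}P_hQ\,\Omega_h^{-1}P_h$. In an eigenbasis of $\Omega_h$, the matrix of $\tilde{\mathcal C}-\mathcal C_h$ is the entrywise product of $\Gamma$ with the symmetric kernel
$$m(\omega,\omega')=\tfrac12\operatorname{Re}\big(M(\omega,\omega')-M(\omega,-\omega')\big),\tag{9}$$
evaluated at the eigenvalues of $\Omega_h$. Since $\overline{M(\omega,\omega')}=M(-\omega,-\omega')$, Lemma 5 also holds for $m$.

Let $\Pi_j$ be the spectral projection of $\Omega_h$ for $(2^{j-1},2^j]$ when $j\ge1$, and for $[0,1]$ when $j=0$.

**Proposition 6.** For every $R$,
$$\|\tilde{\mathcal C}-\mathcal C_h\|_{\rm tr}\lesssim\|w(\Omega_h)\Gamma\|_{\rm tr}.$$
For nonresonant $R$,
$$\|\tilde{\mathcal C}-\mathcal C_h\|_{\rm tr}\lesssim\operatorname{Tr}\big(w(\Omega_h)\Gamma\big).$$

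*Proof. First bound.* If $q=1$, it follows from (7) and
$$|\rho(k\omega)^{\lceil t/k\rceil}-e^{it\omega}|\lesssim\min(1,k|\omega|+k\omega^2)\lesssim w(\omega).$$

Let $q\ge3$. For $2^j\le k^{-\alpha}$, put $\Gamma_j=\Pi_{\le j}\Gamma\Pi_{\le j}-\Pi_{<j}\Gamma\Pi_{<j}$. By symmetry of $\Gamma$,
$$\|\Gamma_j\|_{\rm tr}\le2\|\Pi_j\Gamma\|_{\rm tr}\lesssim\frac{\|w(\Omega_h)\Gamma\|_{\rm tr}}{w(2^j)}.$$
Similarly $\|\Gamma-\sum_j\Gamma_j\|_{\rm tr}\lesssim\|w(\Omega_h)\Gamma\|_{\rm tr}$, because $w\gtrsim1$ on the remaining frequencies. Apply Lemma 5(i) to each $\Gamma_j$, and the bound $2T$ to the remainder. The result follows because
$$b(L)/w(L)\le L^{-1}+2kL^{1/\alpha}$$
has a bounded sum over dyadic $1\le L\le k^{-\alpha}$.

*Second bound.* As $\Gamma\ge0$, it suffices to treat $\Gamma=f\otimes f$ with $\|w(\Omega_h)^{1/2}f\|=1$. Put $f_j=\Pi_jf$, so that $\sum_jw(2^j)\|f_j\|^2\lesssim1$. Let $j_0$ be the largest integer with $2^{j_0}\le\delta_0/k$. Divide the blocks $f_i\otimes f_j$ into three groups.

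- If $i,j>j_0$, then $w\gtrsim1$. Together these blocks contribute at most $2T\|\Pi_{>j_0}f\|^2\lesssim1$.
- The other blocks with $|i-j|\le2$ contribute at most $C\sum_{|i-j|\le2}w(2^j)\|f_i\|\|f_j\|\lesssim1$, by Lemma 5(i).
- For fixed $j\le j_0$, apply Lemma 5(ii) with $L=2^j$ to $(\Pi_{\ge j+3}f)\otimes f_j$. Since $w(2^j)\ge k2^j$, the contribution is at most $C\sqrt k\,\|f_j\|\lesssim2^{-j/2}$. This is summable. The transposed blocks obey the same bound. $\square$

## 4. Proof of Theorem 1

### 4.1 The time error

Put $\mu=\min(2\alpha\beta,1)$. On the spectrum of $\Omega_h$, which lies in $[\omega_1,\infty)$,
$$w(\omega)\lesssim k^\mu\omega^{\min(2\beta,2)},\qquad w(\omega)\lesssim k^\alpha\omega.$$

In case (b), Proposition 6 and (6) give
$$\|\tilde{\mathcal C}-\mathcal C_h\|_{\rm tr}\lesssim k^\mu\|\Omega_h^{\beta-1}P_hQ^{1/2}\|_{\rm HS}^2\le k^\mu K.$$

In case (a), we have $\|w(\Omega_h)\Gamma\|_{\rm tr}\le K\|w(\Omega_h)\Omega_h^{-1}P_h\Omega^{1-2\beta}\|$. It therefore suffices to prove
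$$\|w(\Omega_h)\Omega_h^{-1}P_hf\|\lesssim\big(k^\mu+h^{\min(2\beta,r)}\big)\|f\|_{2\beta-1}.$$
Since $r\alpha\ge1$, we may assume $2\beta\le r$. For $2\beta\le1$, use (6).

Otherwise put $a=2\beta-1$ and $I_h=R_h\mathbf 1_{[0,1/h]}(\Omega)$. By (5) and interpolation,
$$\|f-I_hf\|\lesssim h^a\|f\|_a,\qquad\|\Omega_h^\nu I_hf\|\lesssim\|f\|_\nu\quad(0\le\nu\le1).$$
Use the first bound for $w$ on $I_hf$ and the second on $P_h(f-I_hf)$. This gives $(k^\mu+k^\alpha h^{2\beta-1})\|f\|_a$. Finally,
$$k^\alpha h^{2\beta-1}\le\max(k^\alpha,h)^{2\beta}\le k^\mu+h^{2\beta}.$$

### 4.2 The space error

Put $\Delta_h=S_h-S$. The first estimate below is essentially known. For $r=3$, the use of the $\dot H^{-1}$ Ritz estimate is as in [8].

**Lemma 7.** For bounded $t$,
$$\|\Delta_h(t)f\|\lesssim h^{\sigma\nu}\|f\|_{\nu-1}\qquad(0\le\nu\le r/\sigma),$$
$$\Big\|\int_0^t\Delta_h(t')f\,dt'\Big\|\lesssim h^{\sigma\nu}\|f\|_{\nu-2}\qquad(1\le\nu\le r/\sigma).$$

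*Proof.* Let $v$ solve $\ddot v+\Lambda v=0$, and let $|v|_\nu$ be the conserved $\mathcal H^\nu$ norm of $(v,\dot v)$. Let $v_h$ solve the semidiscrete equation with data $(R_hv(0),P_h\dot v(0))$. Put $\eta=R_hv-v$ and $\xi=v_h-R_hv$. Then $\ddot\xi+\Lambda_h\xi=-P_h\ddot\eta$, so
$$\xi(t)=-S_h(t)\dot\eta(0)-\int_0^tS_h(t-t')\ddot\eta\,dt'=-\int_0^t\cos((t-t')\Omega_h)P_h\dot\eta\,dt'.\tag{10}$$
Apply (5), using the last expression for $r=2$, and the middle one with $\dot H^{-1}$ norms for $r=3$. This gives
$$\|v_h-v\|\lesssim h^r|v|_r+h^{2r-2}|v|_{2r-1}.\tag{11}$$

For the first claim take $v=S(t)f$. For the second take $v=\cos(t\Omega)Gf$, for which
$$\int_0^t\Delta_hf\,dt'=(v_h-v)(0)-(v_h-v)(t).$$
Split $f$ at the frequency $L=h^{-\sigma}$ of $\Omega$. Note that $hL\le1$ and $\nu\le r/\sigma\le2r-1$. For the low part, (11) is at most $CL^{-\nu}|v|_\nu$.

For the high part, stability bounds the error by $2\|f_{>L}\|_{-1}$ in the first case, and by $C(\|f_{>L}\|_{-2}+h\|f_{>L}\|_{-1})$ in the second. Both are at most $CL^{-\nu}|v|_\nu$ in the stated ranges. $\square$

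In case (a), identity (7) and Lemma 7 give
$$\|\mathcal C_h-\mathcal C\|_{\rm tr}\le2TK\sup_t\|\Delta_h(t)\Omega^{1-2\beta}\|\lesssim Kh^{\min(2\sigma\beta,r)}.$$

In case (b), write $Q=\sum_if_i\otimes f_i$ with $f_i=Q^{1/2}\phi_i$, so that $\sum_i\|f_i\|_{\beta-1}^2=K$. By (7), it suffices to show, for $\|f\|_{\beta-1}=1$ and $L=h^{-\sigma}$, that
$$\Big\|\int_0^T\Delta_hf\otimes(S_h+S)f\,dt\Big\|_{\rm tr}\lesssim L^{-2\beta}.$$
Split the second $f$ at frequency $L$. By Lemma 7, the high part contributes $CL^{-\beta}\|f_{>L}\|_{-1}\lesssim L^{-2\beta}$.

For the low part, integrate by parts in $t$, moving the derivative onto $(S_h+S)f_{\le L}$. The second estimate of Lemma 7, with $\nu=1+\beta$, gives $CL^{-1-\beta}\|f_{\le L}\|\lesssim L^{-2\beta}$. This proves Theorem 1. $\square$

## 5. Proof of Theorem 2

Sums over $L$ are over dyadic $L\ge1$. By Weyl's bound, $\Omega$ has $O(L^d)$ eigenvalues up to $L$. The same holds for $\Omega_h$, since $G_h\le G$.

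We first show that
$$\|G^{1+s}-G_h^{1+s}\|_{\rm tr}\lesssim\sum_j\omega_j^{-2s}\min(\omega_j^{-2},h^2)\lesssim\sum_LL^{-\kappa}\min(1,h^2L^2)\lesssim h^\kappa.\tag{12}$$
Only the first inequality needs proof. The operator $E=G-G_h$ satisfies $0\le E\le G$ and $\|E\|\lesssim h^2$. Its singular values therefore obey $s_j(E)\lesssim\min(\omega_j^{-2},h^2)$.

Recall that $\|AB\|_{\rm tr}\le\sum_js_j(A)s_j(B)$. The case $s=0$ is immediate, and $s=1$ follows from $G^2-G_h^2=GE+EG_h$. For $0<s<1$, use $x^s=c_s\int_0^\infty\frac x{x+t}t^{s-1}dt$ and
$$\frac{G^2}{G+t}-\frac{G_h^2}{G_h+t}=\frac G{G+t}E+\frac t{G+t}\,E\,\frac{G_h}{G_h+t}.$$
The right side has trace norm at most $2\sum_j\frac{\omega_j^{-2}}{\omega_j^{-2}+t}s_j(E)$. Integrating against $c_st^{s-1}dt$ proves (12).

Let $\tilde{\mathcal C}'$ and $\mathcal C_h'$ be the discrete covariances with $Q=G^s$ replaced by $G_h^s$. By (6), $\tilde{\mathcal C}-\tilde{\mathcal C}'\ge0$. Since $\tilde S^2\le G_h\le G$,
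$$\|\tilde{\mathcal C}-\tilde{\mathcal C}'\|_{\rm tr}\le T\operatorname{Tr}\big(G_h(G^s-G_h^s)\big)\le T\operatorname{Tr}(G^{1+s}-G_h^{1+s})\lesssim h^\kappa.$$

For the covariance $G_h^s$, the matrix $\Gamma=G_h^{1+s}$ is diagonal. Lemma 5(i) and $0<\kappa<2\le q+1$ give
$$\|\tilde{\mathcal C}'-\mathcal C_h'\|_{\rm tr}\lesssim\sum_LL^{-\kappa}b(L)\lesssim k+k^\kappa+k^{\alpha\kappa}.$$

Finally, direct integration gives
$$\mathcal C=\big(\tfrac T2-\tfrac14S(2T)\big)G^{1+s},\qquad\mathcal C_h'=\big(\tfrac T2-\tfrac14S_h(2T)\big)G_h^{1+s}.$$
Stability and Lemma 7 with $\nu=3$ imply $\|\Delta_h(2T)\phi_j\|\lesssim\min(1,h^2\omega_j^2)$. Hence, by (12),
$$\|\mathcal C_h'-\mathcal C\|_{\rm tr}\lesssim\|G^{1+s}-G_h^{1+s}\|_{\rm tr}+\sum_j\omega_j^{-2-2s}\|\Delta_h(2T)\phi_j\|\lesssim h^\kappa.$$
Adding the three bounds proves Theorem 2. $\square$

## 6. Proof of Theorem 3

We use negative norms and Malliavin calculus, as in [3, 5]. The additional idea is to expand around the midpoint of the exact and discrete stochastic convolutions. The leading term then involves only their covariance difference, which Theorem 2 controls.

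Fix $0<s<1/2$ and put $\tau=h+k^\alpha$. We prove the rate $\tau^{2s}$.

Here $\phi_j=\sqrt2\sin j\pi x$ and $\omega_j=j\pi$. The operator $\Omega^{s-1}$ is Hilbert–Schmidt, and $\dot H^s=H^s(0,1)$. The Slobodeckij norm gives, for Lipschitz $\Phi$,
$$\|\Phi(f)\|_s\lesssim1+\|f\|_s,\qquad\|f_1f_2\|_s\lesssim\|f_1\|_\infty\|f_2\|_s+\|f_1\|_s\|f_2\|_\infty.\tag{13}$$

Write $u=u^0+Z+Y$, where $u^0$ is the free wave and $Y(t)=\int_0^tS(t-t')F(u(t'))\,dt'$. At grid times put
$$e=\tilde Z-Z,\qquad v=u+\tfrac12e.$$
The Itô isometry and Gronwall's inequality give, uniformly in time,
$$\mathbb E\|u\|_s^2+\mathbb E\|\dot u\|_{s-1}^2+\mathbb E\|v\|_s^2\lesssim1.\tag{14}$$

By (8), $\Delta=\tilde S-S$ satisfies $\|\Delta(t)f\|\lesssim\tau^{2\nu/3}\|f\|_{\nu-1}$ for $0\le\nu\le3/2$. Taking $\nu=1+s$, and using $2(1+s)/3\ge2s$, we get
$$\|\Delta(t)f\|\lesssim\tau^{2s}\|f\|_s,\qquad\|\Delta(t)\Omega^{-1}\|_{\rm HS}\lesssim\tau^{2s}.\tag{15}$$
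The Dirac masses $\delta_x$ are bounded in $\dot H^{s-1}$. Taking $\nu=s$ therefore gives
$$\sup_x\mathbb E\,e(t_n,x)^2=\sup_x\int_0^{t_n}\|\Delta(t)\delta_x\|^2dt\lesssim\tau^{4s/3}.\tag{16}$$

**Step 1: a trace bound.** Regard $W$ as an isonormal process over $\mathfrak H=L^2(0,T;H)$. The Malliavin derivative of an $H$-valued random variable is then a Hilbert–Schmidt operator from $\mathfrak H$ to $H$. By the standard Picard iteration argument, $u(t)\in\mathbb D^{1,2}(H)$, and for $\ell\in\mathfrak H$,
$$Du(t)\ell=\int_0^tS(t-t')\big[\ell(t')+F'(u(t'))\,Du(t')\ell\big]dt'.$$
Gronwall's inequality gives $\|Du(t)\ell\|\lesssim\|\Omega^{-1}\ell\|_{\mathfrak H}$. Consequently, almost surely and with deterministic constants,
$$\|DY(t)\ell\|_1\lesssim\|\Omega^{-1}\ell\|_{\mathfrak H},\qquad\|\Omega\,Dv\|\lesssim1.\tag{17}$$

Fix a grid time, and put $\mathcal E=De$, a deterministic operator. By (15),
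$$\|\mathcal E^*f\|\lesssim\tau^{2s}\|f\|_s,\qquad\|\Omega^{-1}\mathcal E^*\|_{\rm HS}\lesssim\tau^{2s}.$$
By (17), $DY=\Omega^{-1}\mathcal K\Omega^{-1}$ with $\|\mathcal K\|\lesssim1$. Since $\Omega^{-1}$ is Hilbert–Schmidt on $H$, it follows that $\|DY\,\mathcal E^*\|_{\rm tr}\lesssim\tau^{2s}$.

We have $Dv=DY+\frac12(D\tilde Z+DZ)$. The symmetric part of $(D\tilde Z+DZ)\mathcal E^*$ is $\operatorname{Cov}\tilde Z-\operatorname{Cov}Z$, which has trace norm $O(\tau)$ by Theorem 2. Thus, almost surely,
$$|\operatorname{Tr}(B\,Dv\,\mathcal E^*)|\lesssim\tau^{2s}\|B\|\quad\text{for every bounded self-adjoint }B.\tag{18}$$

We will use the product rule and the $L^2$ bound for the Skorohod integral $\boldsymbol\delta$ [11, §1.3]. For $\Psi\in\mathbb D^{1,2}(H)$,
$$\langle\Psi,e\rangle=\boldsymbol\delta(\mathcal E^*\Psi)+\operatorname{Tr}(D\Psi\,\mathcal E^*),\tag{19}$$
where $\mathbb E\boldsymbol\delta(\mathcal E^*\Psi)=0$ and
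$$\mathbb E\,\boldsymbol\delta(\mathcal E^*\Psi)^2\le\mathbb E\|\mathcal E^*\Psi\|^2+\mathbb E\|\mathcal E^*D\Psi\|_{\rm HS}^2.$$

**Step 2: cancellation in the nonlinearity.** We claim that at every grid time
$$\mathbb E\|F(u+e)-F(u)\|_{-1}\lesssim\tau^{2s}.\tag{20}$$
Taylor expansion around $v$ gives, pointwise,
$$F(u+e)-F(u)=F'(v)e+O(|e|^3).$$
Since $L^1\subset\dot H^{-1}$ and $e(x)$ is Gaussian, (16) bounds the contribution of the remainder by $C\tau^{2s}$.

For the main term, apply (19) to $\Psi_l=F'(v)\phi_l$. We have $D\Psi_l=B_lDv$, where $B_l$ is multiplication by the bounded function $F''(v)\phi_l$. By (18), the trace term is $O(\tau^{2s})$, uniformly in $l$. By (13),
$$\|\mathcal E^*\Psi_l\|\lesssim\tau^{2s}(l^s+\|v\|_s).$$
By (17) and (13),
$$\|\mathcal E^*D\Psi_l\|_{\rm HS}^2\lesssim\|\mathcal E^*B_l\Omega^{-1}\|_{\rm HS}^2\lesssim\tau^{4s}\sum_jj^{-2}(j^s+l^s+\|v\|_s)^2\lesssim\tau^{4s}(l^s+\|v\|_s)^2.$$
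Using (14), we obtain $\mathbb E\langle F'(v)e,\phi_l\rangle^2\lesssim\tau^{4s}l^{2s}$. Multiply by $\omega_l^{-2}$ and sum over $l$. The sum converges because $s<1/2$, which proves (20).

**Step 3: $U^n$ is close to $(u+e)(t_n)$.** Put $y^n=U^n-u(t_n)-e(t_n)$ and $j(t)=\lfloor t/k\rfloor$. From (2),
$$y^n=d_n+\int_0^{t_n}\Delta(t_n-t)F(u(t))\,dt+\int_0^{t_n}\tilde S(t_n-t)\big[F(U^{j(t)})-F(u(t))\big]dt.$$
The first two terms have expected norm $O(\tau^{2s})$, by (8) and (13)–(15).

For the third term we need a time regularity bound. Write
$$F(u(t))-F(u(t'))=a\,(u(t)-u(t')),\qquad a=\int_0^1F'\big(\lambda u(t)+(1-\lambda)u(t')\big)d\lambda.$$
By (13), $\|a\chi\|_s\lesssim(1+\|u(t)\|_s+\|u(t')\|_s)\|\chi\|_1$. Also, (14) and the inequality $\|f\|_{-s}\le\|f\|_s^{1-2s}\|f\|_{s-1}^{2s}$ give
$$\mathbb E\|u(t)-u(t')\|_{-s}^2\lesssim|t-t'|^{4s}.$$
By duality and Cauchy–Schwarz,
$$\mathbb E\|F(u(t))-F(u(t'))\|_{-1}\lesssim|t-t'|^{2s}.$$

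Combining this with (20) and the Lipschitz continuity of $F$ yields
$$\mathbb E\|F(U^{j(t)})-F(u(t))\|_{-1}\lesssim\mathbb E\|y^{j(t)}\|+\tau^{2s}.$$
The discrete Gronwall inequality gives $\mathbb E\|y^N\|\lesssim\tau^{2s}$. Therefore
$$|\mathbb Eg(U^N)-\mathbb Eg(u(T)+e(T))|\lesssim\|g'\|_\infty\tau^{2s}.\tag{21}$$

**Step 4: adding $e$ barely changes the law.** Work at time $T$. Let $e'$ be a copy of $e$ independent of $W$, and put
$$u_\lambda=u+\lambda e+\sqrt{\lambda(1-\lambda)}\,e'.$$
For $0<\lambda<1$, differentiate and apply (19) to both $e$ and $e'$:
$$\begin{aligned}\frac d{d\lambda}\mathbb Eg(u_\lambda)&=\mathbb E\operatorname{Tr}\big(g''(u_\lambda)(Du+\lambda\mathcal E)\mathcal E^*\big)+\big(\tfrac12-\lambda\big)\mathbb E\operatorname{Tr}\big(g''(u_\lambda)\mathcal E\mathcal E^*\big)\\&=\mathbb E\operatorname{Tr}\big(g''(u_\lambda)\,Dv\,\mathcal E^*\big).\end{aligned}$$
By (18), $|\mathbb Eg(u+e)-\mathbb Eg(u)|\lesssim\|g''\|_\infty\tau^{2s}$. Together with (21), and with $2s=1-\varepsilon$, this proves Theorem 3. $\square$

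## 7. Proof of Theorem 4

A centred Gaussian with covariance $\mathcal C$ satisfies $\mathbb E\cos\langle Z,f\rangle=e^{-\langle\mathcal Cf,f\rangle/2}$. For uniformly bounded covariances, the largest weak error over these test functions with $\|f\|=1$ is therefore comparable to the operator norm $\|\tilde{\mathcal C}-\mathcal C\|$.

All rank-one examples below have $K\asymp1$ for both definitions of $K$. All test functions have uniformly bounded first and second derivatives. Fixed normalizing factors are irrelevant.

### 7.1 Time

Let $h\to0$ with $k$ and $Q$ fixed. Each $\tilde S(t)$ is a continuous function of $G_h$, and $G_h\to G$ in norm. In the limit, (9) gives
$$\langle(\tilde{\mathcal C}-\mathcal C)\phi_i,\phi_j\rangle=\frac{\langle Q\phi_i,\phi_j\rangle}{\omega_i\omega_j}\,m(\omega_i,\omega_j).$$

*The bound $b\le1$.* For $q\ge3$, the Euler–Maclaurin formula gives
$$m(\pi,\pi)=k\sum_{n=1}^N\sin^2\pi t_n-\int_0^{1/2}\sin^2\pi t\,dt+O(k^2)=\tfrac k2+O(k^2).$$
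The same one-mode example is used for the exponential Euler method in [12]. For $q=1$, there is $c>0$ with $|\rho(2\pi k)|^{2n}=1-ckt_n+O(k^2)$, so
$$m(2\pi,2\pi)=-ck\int_0^{1/2}t\sin^22\pi t\,dt+O(k^2).$$
Take $Q=\phi_1\otimes\phi_1$ or $Q=\phi_2\otimes\phi_2$, respectively. The same entries give $b\le1$ for $Q=I$.

*The case $q<\infty$.* Uniformly for $k^{-\alpha}\le\omega\le2k^{-\alpha}$ and small $k$, we have $1-|\rho(k\omega)|^2\asymp k$. Thus $M(\omega,\omega)\le-c<0$. Summing the geometric series gives $M(\omega,-\omega)=O(1/\omega)$. Hence $m(\omega,\omega)\le-c/4$ for small $k$.

For $\omega_j$ in this range, $Q=\omega_j^{2-2\beta}\phi_j\otimes\phi_j$ gives an error $\gtrsim k^{2\alpha\beta}$.

For $Q=I$, let $\Pi$ project onto all modes in this range, and take $g(x)=e^{-\|\Pi x\|^2}$. Both $\operatorname{Tr}\Pi\mathcal C$ and $\operatorname{Tr}\Pi\tilde{\mathcal C}$ are $O(k^\alpha)$, so
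$$\operatorname{err}(g)=\operatorname{Tr}\Pi(\mathcal C-\tilde{\mathcal C})+O(k^{2\alpha})\gtrsim k^\alpha.$$

*The case $q=\infty$.* Since $R$ is rational, $\theta'$ is not identically $1$. Fix a small $y>0$ with $\theta'(y)\ne1$, and choose $j=j(k)$ with $k\omega_j\to y$. Since $\omega_{j+1}-\omega_j=\pi$ and $\rho(y)^2\neq1$,
$$m(\omega_{j+1},\omega_j)\to\tfrac12\operatorname{Re}\big(\varphi(\pi\theta'(y))-\varphi(\pi)\big).$$
The limit is nonzero, because $\operatorname{Re}\varphi(x)=\sin(x/2)/x$ is strictly monotone near $\pi$. Thus
$$Q=\omega_j^{2-2\beta}(\phi_j+\phi_{j+1})\otimes(\phi_j+\phi_{j+1})$$
gives an error $\gtrsim k^{2\beta}$.

### 7.2 Space

Now let $k\to0$ with $h$ fixed, so that $\tilde{\mathcal C}\to\mathcal C_h$.

For $Q=\phi_1\otimes\phi_1$,
$$\|\mathcal C-\mathcal C_h\|\ge\|(I-P_h)\mathcal C\|\gtrsim\|(I-P_h)\phi_1\|\gtrsim h^r.$$
Thus $a\le r$.

For $Q=I$, the eigenvalues of $\mathcal C$ are $(2\omega_j)^{-2}$. Since $\dim V_h\lesssim1/h$, we have $\operatorname{Tr}(I-P_h)\mathcal C\gtrsim h$. The function $g(x)=e^{-\|(I-P_h)x\|^2}$ equals $1$ on $V_h$, whereas
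$$\mathbb Eg(u(T))\le\big(1+2\operatorname{Tr}(I-P_h)\mathcal C\big)^{-1/2}\le1-ch.$$
Thus $a\le1$ in part 2.

It remains to prove $a\le2\sigma\beta$. Use the mesh of width $\ell(x)=h$ on $(0,\frac12)$ and $\ell(x)=h/2$ on $(\frac12,1)$. Fix a small $\varepsilon>0$, and choose $\omega=\omega_j$ such that
$$h^{2r-2}\omega^{2r-1}\to\varepsilon\quad\text{as }h\to0.$$
Then $\omega\asymp h^{-\sigma}$ and $h\omega\to0$. Put
$$v=\sin(\omega t)\phi_j,\qquad v_h=\omega S_h(t)\phi_j,\qquad z=\langle v_h,\phi_{j+1}\rangle,\qquad\chi=(G-G_h)\phi_{j+1}.$$
For $Q=\omega^{2-2\beta}\phi_j\otimes\phi_j$,
$$\langle(\mathcal C_h-\mathcal C)\phi_{j+1},\phi_{j+1}\rangle=\omega^{-2\beta}\|z\|_{L^2(0,T)}^2.$$
It suffices to bound $\|z\|_{L^2}$ below, independently of $h$. The constants $c,c',C>0$ below do not depend on $\varepsilon$.

In one dimension, $(R_hf)'$ is the elementwise $L^2$ projection of $f'$ onto polynomials of degree $r-2$. Taylor expansion on each element gives, with $c_r>0$,
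$$\langle(I-R_h)\phi_j,(I-R_h)\phi_{j+1}\rangle_1=c_r\int_0^1\ell^{2r-2}\phi_j^{(r)}\phi_{j+1}^{(r)}dx+O(h^{2r-1}\omega^{2r+1}).$$
Here
$$\phi_j^{(r)}\phi_{j+1}^{(r)}=(\omega_j\omega_{j+1})^r\big(\cos\pi x\pm\cos(2j+1)\pi x\big),$$
and $\int_0^1\ell^{2r-2}\cos\pi x\,dx=h^{2r-2}(1-2^{2-2r})/\pi$. The corresponding integral of the second cosine is $O(h^{2r-2}/j)$. Dividing by $(\omega_j\omega_{j+1})^2$, we obtain
$$\langle\phi_j,\chi\rangle=(c\varepsilon+o(1))\,\omega^{-3}.\tag{22}$$

For small $h$, (5) gives $\|\chi\|_{2-r}\le C\varepsilon\omega^{-r-1}$. We also have $\|v_h-v\|_{r-2}\le C\varepsilon\omega^{r-2}$. For $r=2$ this is (11). For $r=3$, apply $\Omega_h$ to the middle expression in (10) and integrate by parts once more, to get
$$\|v_h-v\|_1\lesssim\sup_t\big(\|\eta\|_1+\|\dot\eta\|+\|\ddot\eta\|_{-1}+\|\partial_t^3\eta\|_{-1}\big)\lesssim h^2\omega^3+h^4\omega^6\lesssim\varepsilon\omega.$$
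In both cases,
$$|\langle v_h-v,\chi\rangle|\le C\varepsilon^2\omega^{-3}.\tag{23}$$

Fix a nonzero, nonnegative $\zeta_0\in C_c^\infty(0,T)$, and put $\zeta=\zeta_0(t)\sin\omega t$. Testing $G_h\ddot v_h+v_h=0$ against $\zeta\phi_{j+1}$ gives
$$\int_0^Tz\,(\zeta+\omega_{j+1}^{-2}\ddot\zeta)\,dt=\int_0^T\langle v_h,\chi\rangle\,\ddot\zeta\,dt.$$
Since $\ddot\zeta=-\omega^2\zeta+O(\omega)$, the left side has modulus at most $C\omega^{-1}\|z\|_{L^2}$. By (22) and (23), the right side has modulus at least $(c'\varepsilon-C\varepsilon^2)\omega^{-1}$ for small $h$. For small fixed $\varepsilon$, this gives $\|z\|_{L^2}\gtrsim1$. Therefore $\|\mathcal C_h-\mathcal C\|\gtrsim h^{2\sigma\beta}$. $\square$
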